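\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mA}{\mathrm{A}}
\DeclareMathOperator{\conv}{conv}

\title{Gale duality and sharp bounds for the stable components of fewnomial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real polynomial with $d+k+1$ monomials whose exponent vectors span an affine space of dimension $d$, with $k\geq 2$. Its zero set cuts the positive orthant into chambers. We prove that at most $8(k-1)(14/\sqrt{\delta})^{k-2}$ of them survive all relative perturbations of size $\delta$ of the coefficients. This bound is independent of $d$, singly exponential in $k$, and sharp up to a factor $C^k$. It bounds the number of all connected components of the hypersurface when $f$ is at distance $\delta$ from the discriminant. The proof rests on a Gale duality for hypersurfaces: the set $\{f<0\}$ is contractible or has the homotopy type of an iterated suspension of an open subset of $\R^{k-1}$. Conversely, every compact smooth domain of $\R^{k-1}$ occurs in this way. We deduce a rule of signs for the homology of fewnomial hypersurfaces. Real exponents are allowed throughout.
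\end{abstract}

\tableofcontents

\section{Introduction}

By Descartes' rule of signs, the number of positive roots of a real polynomial in one variable is controlled by the signs of its coefficients, whatever its degree. Khovanski\u{\i}~\cite{Kh} showed that independence of the degree persists in several variables. In particular, the total Betti number of a smooth hypersurface of the positive orthant is bounded in terms of the number of monomials of its equation.

Write this number as $d+k+1$, where $d$ is the dimension of the affine span of the exponent vectors. Khovanski\u{\i}'s estimate is exponential in $(d+k)^2$. For connected components it was lowered by Li, Rojas and Wang~\cite{LRW}, by Perrucci~\cite{Pe}, and by Bihan, Rojas and Sottile~\cite{BRS}. Bihan and Sottile~\cite{BS09} then reached
\[
(e^2+3)\,2^{\binom{k}{2}}d^k2^{d-3}.
\]
Following an approach of Forsg{\aa}rd, Nisse and Rojas~\cite{FNR}, which counts the crossings of a path with the discriminant, Bihan, Humbert and Tavenas~\cite{BHT} gave the bound
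\begin{equation}\label{E:BHT}
8\,(d+1)^{k-1}\,2^{\binom{k-1}{2}}.
\end{equation}
For $k=2$, Deng, Rojas and Russell~\cite{DRR} removed the dependence on $d$ by showing that there are at most three components.

Three questions remain. The first is whether the dimension has to appear at all. The second is whether the factor $2^{k^2/2}$ can be replaced by a single exponential. This factor comes from the bound of~\cite{BS07} for square systems. It is still present in the recent improvement~\cite{WW}, whereas the constructions of~\cite{Bi,WW} give singly exponential numbers of solutions. The third is how the signs of the coefficients should enter, since none of the general bounds above involves them. Feliu and Telek~\cite{FT} found geometric conditions on the signed support under which $\{f<0\}$ has at most one or two components.

\subsubsection*{Our results}

Let $f=\sum_{a\in\A}c_ax^a$, where $\A\subset\R^n$ has dimension $d$ and cardinality $d+k+1$, and all $c_a$ are non-zero real numbers. We call $k$ the \emph{codimension} of $f$. Write $f=f_+-f_-$, where $f_+$ collects the $p$ positive terms and $-f_-$ the $q$ negative terms. We always assume $p,q\geq1$. The zero set of $f$ in $\R_{>0}^n$ is denoted by $V_{>0}(f)$, and the connected components of its complement are called \emph{chambers}.

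A chamber is \emph{$\delta$-deep} if it contains a point where $|\log(f_-/f_+)|>\delta$. Equivalently, it contains a point where $f$ keeps its sign when the coefficients are multiplied by arbitrary factors in $[e^{-\delta/2},e^{\delta/2}]$. This notion is invariant under monomial changes of coordinates, under scaling of the variables, and under multiplication of $f$ by a monomial. It puts no restriction on the size of the exponents or of the coefficients.

Our main result answers the first two questions for deep chambers.

\begin{theo*}[Theorems~\ref{T:upper} and~\ref{T:lower}]
Let $k\geq2$ and $0<\delta\leq1$. In any dimension, a polynomial of codimension $k$ has at most
\[
8(k-1)\left(\frac{14}{\sqrt\delta}\right)^{k-2}
\]
chambers which are $\delta$-deep. For $k\geq3$ and $\delta<1/36$, some polynomial of codimension $k$ has at least $(6\sqrt\delta)^{-(k-2)}$ of them.
\end{theo*}

The upper bound is smaller than~\eqref{E:BHT} as soon as $\delta$ exceeds a constant times $2^{-k}d^{-2}$. Away from the discriminant all chambers are deep, so we obtain a bound on the whole hypersurface. Here $f^F$ denotes the truncation of $f$ to a face $F$.

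\begin{theo*}[Theorem~\ref{T:components}]
Let $k\geq2$ and $0<\delta\leq1$. Assume that $f_+^F-e^sf_-^F$ has no singular positive zero, for every face $F$ of $\conv(\A)$ and every $|s|\leq\delta$. Then
\[
b_0(V_{>0}(f))<8(k-1)\left(\frac{14}{\sqrt\delta}\right)^{k-2}.
\]
\end{theo*}

We do not obtain a singly exponential bound for the number of components of an \emph{arbitrary} fewnomial hypersurface, and that problem stays open. What we prove is that a superexponential number of components can only come from very shallow chambers. For $k\geq3$, the dependence on $\delta$ cannot be dropped from a bound which is independent of $d$.

The proofs use neither the Khovanski\u{\i}--Rolle method nor a deformation to a patchworked hypersurface. Their starting point is the following structure theorem, which needs no assumption of depth, genericity or smoothness.

\begin{theo*}[Theorems~\ref{T:susp} and~\ref{T:univ}]
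The set $\{f<0\}\subset\R^n_{>0}$ is contractible, or is homotopy equivalent to the $j$-fold suspension of an open subset of $\R^\rho$, where $\rho\leq k-1$ and $j=q-1-\rho$. Conversely, for $k\geq2$, every compact smooth domain of $\R^{k-1}$ occurs, up to suspension, for some polynomial of codimension $k$.
\end{theo*}

Thus, up to suspension, the topology of a fewnomial hypersurface lives in dimension $k-1$, and the signs determine the number of suspensions. This gives an answer to the third question.

\begin{theo*}[Corollaries~\ref{C:signs} and~\ref{C:torsion}]
If $V_{>0}(f)$ is smooth and non-empty, then $\tilde H_i(V_{>0}(f);\Z)=0$ unless
\[
p-k-1\leq i\leq p-2\qquad\text{or}\qquad q-k-1\leq i\leq q-2.
\]
These groups have no torsion if $k\leq4$, and they can have torsion for every $k\geq5$.
\end{theo*}

Several ingredients come from other fields. The entropy function which carries the duality is the dual objective of geometric and signomial programming~\cite{DPZ,DP}, and it also underlies the relative entropy certificates of~\cite{CS}. Exchanging two suprema in a difference of convex functions is Toland's duality~\cite{To}. We apply this exchange to homotopy types instead of optimal values, in the spirit of Agrachev's work on systems of quadrics~\cite{Ag}. Counting only deep components is the coarse count of~\cite{BPPPSS}. Coverings of a simplex by divergence balls are known in information theory~\cite{Ta}, and we prove the version that we need.

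\subsubsection*{Warm-up: simplices and circuits}

We describe the duality informally in the two smallest codimensions. To a point $x$ associate the probability vector $v$ which records the share of each term in $f_-(x)$. We will see that this map is a homotopy equivalence from $\{f<0\}$ to an open subset $\{\varphi>0\}$ of the open simplex of dimension $q-1$. The function $\varphi$ is equal to $+\infty$ at $v$ unless there is a probability vector $u$ on the positive terms such that $(u,-v)$ is an affine relation on $\A$.

If $k=0$, there is no affine relation. Then $\{\varphi>0\}$ is the whole simplex, and $\{f<0\}$ is contractible.

If $k=1$, there is one relation up to a scalar, so $\varphi$ is finite at one point at most. Hence $\{\varphi>0\}$ is the simplex or the simplex minus a point, and $\{f<0\}$ is contractible or homotopy equivalent to the sphere $S^{q-2}$. It can be empty only if $q=1$, and disconnected only if $q=2$. The sign of $\varphi$ at the exceptional point tells on which side of the discriminant $f$ lies.

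In general, $\varphi$ is finite on a set of dimension at most $k-1$. Many chambers can therefore occur only if $q\leq k$. A deep chamber takes up a ball of radius about $\sqrt\delta$ in the simplex, so a packing argument gives the exponent $k-1$. A rule of signs along lines then lowers it to $k-2$.

\subsubsection*{Outline of the paper}

Section~\ref{S:prelim} fixes notation and recalls facts about entropy. In Section~\ref{S:duality} we prove the duality, the rule of signs and the converse statement. Section~\ref{S:deep} contains the upper and lower bounds for deep chambers. Section~\ref{S:components} derives the bound for connected components. Two standard lemmas are proved in the appendix.

\section{Preliminaries}\label{S:prelim}

\subsection{Generalized polynomials and chambers}

Let $\A_+$ and $\A_-$ be the sets of exponents with positive and negative coefficient. We work in logarithmic coordinates $z=\log x\in\R^n$, and write
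\[
f_\pm(z)=\sum_{a\in\A_\pm}|c_a|e^{\langle a,z\rangle},\qquad g=\log f_--\log f_+,\qquad X=\{g>0\}=\{f<0\}.
\]

\begin{de}
The \emph{negative chambers} of $f$ are the connected components of $X$. The \emph{positive chambers} are the negative chambers of $-f$. The \emph{depth} of a chamber is the supremum of $|g|$ on it, and the chamber is \emph{$\delta$-deep} if its depth is larger than $\delta$.
\end{de}

The polytope $\conv(\A)$ counts as one of its own faces. We say that $V_{>0}(f)$ is smooth if $f$ has no singular positive zero. Homology has integer coefficients. We write $\Sigma^jU=S^{j-1}*U$ for the $j$-fold suspension, so that $\Sigma^0U=U$ and $\Sigma^j\emptyset=S^{j-1}$. With the convention $\tilde H_{-1}(\emptyset)=\Z$, we have $\tilde H_i(\Sigma^jU)=\tilde H_{i-j}(U)$.

Assume that $V_{>0}(f)$ is smooth and non-empty. Then $\{f\leq0\}$ and $\{f\geq0\}$ are manifolds with boundary $V_{>0}(f)$, and each is homotopy equivalent to its interior. The Mayer--Vietoris sequence gives
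\begin{equation}\label{E:MV}
\tilde H_i(V_{>0}(f))\simeq\tilde H_i(\{f<0\})\oplus\tilde H_i(\{f>0\}).
\end{equation}
In particular $b_0(V_{>0}(f))$ is the number of chambers minus one. This last fact also holds when $V_{>0}(f)$ is empty.

\subsection{Relative entropy}

Let $v,w$ be probability vectors of the same length, with all $v_j>0$. Their relative entropy is $D(w\|v)=\sum_jw_j\log(w_j/v_j)$, where $0\log0=0$. It is continuous and convex in $w$. Applying $\log t\leq t-1$ to $t=\sqrt{v_j/w_j}$ gives
\begin{equation}\label{E:Hell}
D(w\|v)\geq\sum_j\bigl(\sqrt{w_j}-\sqrt{v_j}\bigr)^2\geq0 .
\end{equation}

Let $\Delta_\pm$ be the open simplex of positive probability vectors indexed by $\A_\pm$, and let $\overline\Delta_\pm$ be its closure. For $w\in\overline\Delta_\pm$ and $z\in\R^n$, set
\[
\alpha(w)=\sum_aw_a\,a,\qquad E_\pm(w)=\sum_aw_a\log\frac{w_a}{|c_a|},\qquad
\mu_\pm(z)=\left(\frac{|c_a|e^{\langle a,z\rangle}}{f_\pm(z)}\right)_{a\in\A_\pm}.
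\]
Expanding $D(w\|\mu_\pm(z))$ gives Gibbs' identity
\begin{equation}\label{E:Gibbs}
\log f_\pm(z)=\langle\alpha(w),z\rangle-E_\pm(w)+D(w\|\mu_\pm(z)).
\end{equation}
For $\xi\in\R^n$, define
\[
\Psi(\xi)=\min\{E_+(u)\mid u\in\overline\Delta_+,\ \alpha(u)=\xi\},
\]
with the value $+\infty$ if $\xi\notin\conv(\A_+)$.

\begin{lem}\label{L:Fenchel}
For every $\xi\in\R^n$ we have $\sup_z\bigl(\langle\xi,z\rangle-\log f_+(z)\bigr)=\Psi(\xi)$.
\end{lem}

\begin{proof}
Since $E_+$ is convex and continuous on a compact convex set, $\Psi$ is proper, convex and lower semicontinuous. By~\eqref{E:Hell} and~\eqref{E:Gibbs}, its Legendre transform is $\log f_+$. By the Fenchel--Moreau theorem~\cite[Theorem 12.2]{Ro}, such a function is the Legendre transform of its Legendre transform.
\end{proof}

\subsection{The Gale space}

Let $\mA$ be the matrix with columns $(1,a)$ for $a\in\A$. Its kernel has dimension $k$. Extend $\alpha$ linearly, and define the \emph{Gale space} of $f$ by
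\[
\G=\Bigl\{(u,v)\in\R^{\A_+}\times\R^{\A_-}\Bigm|\textstyle\sum_a u_a=\sum_a v_a=1,\ \alpha(u)=\alpha(v)\Bigr\}.
\]
The map $(u,v)\mapsto(u,-v)$ identifies $\G$ with the part of $\ker\mA$ where $\sum v_a=1$. Hence $\G$ is empty or is an affine space of dimension $k-1$. We denote by $\pi$ the projection $(u,v)\mapsto v$, and we set
\[
\Lambda=\pi(\G)\cap\Delta_-.
\]
If $\Lambda$ is not empty, it is an open convex subset of $\pi(\G)$. Its dimension $\rho$ then satisfies $\rho\leq\min(k-1,q-1)$.

\section{Gale duality for hypersurfaces}\label{S:duality}

\subsection{The dual set}

\begin{de}
The \emph{dual function} of $f$ is
\[
\varphi:\Delta_-\to\R\cup\{+\infty\},\qquad\varphi(v)=\Psi(\alpha(v))-E_-(v).
\]
The \emph{dual set} of $f$ is $Y=\{v\in\Delta_-\mid\varphi(v)>0\}$.
\end{de}

By the definition of $\Psi$, we have $\varphi=+\infty$ outside $\Lambda$.

\begin{prop}\label{P:dual}
The set $Y$ is open, and $\mu_-$ restricts to a homotopy equivalence $X\to Y$. Moreover, for $z\in X$, the connected component of $Y$ which contains $\mu_-(z)$ contains the set
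\[
B(z)=\{w\in\Delta_-\mid D(w\|\mu_-(z))<g(z)\}.
\]
\end{prop}

\begin{proof}
On $\R^n\times\Delta_-$, consider the continuous function
\[
h(z,v)=\langle\alpha(v),z\rangle-E_-(v)-\log f_+(z)=g(z)-D(v\|\mu_-(z)).
\]
The two expressions agree by~\eqref{E:Gibbs}. The first shows that $h$ is concave in $z$ and concave in $v$, and that $\sup_zh(z,v)=\varphi(v)$ by Lemma~\ref{L:Fenchel}. The second shows that $\max_vh(z,v)=g(z)$, and that this maximum is reached at $v=\mu_-(z)$.

Therefore the open set $Z=\{h>0\}$ projects onto $X$ and onto $Y$, with convex fibers in both cases. In particular $Y$ is open. By Lemma~\ref{L:fibers}, both projections are homotopy equivalences. The map $z\mapsto(z,\mu_-(z))$ is a section of the first one, so it is a homotopy equivalence $X\to Z$. Its composition with the second one is $\mu_-$.

Finally, $B(z)$ is convex and contains $\mu_-(z)$. It lies in $Y$ because $\varphi(w)\geq h(z,w)>0$ for $w\in B(z)$.
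\end{proof}

\begin{theo}\label{T:susp}
If $\Lambda$ is empty, then $X$ is contractible. Otherwise $X$ is homotopy equivalent to $\Sigma^{q-1-\rho}U$, where $\rho=\dim\Lambda\leq k-1$ and $U$ is the open subset $\{\varphi>0\}$ of $\Lambda\cong\R^\rho$.
\end{theo}

\begin{proof}
By Proposition~\ref{P:dual} we may replace $X$ by $Y=(\Delta_-\setminus\Lambda)\cup U$. If $\Lambda$ is empty, then $Y=\Delta_-$.

Otherwise, put $j=q-1-\rho$. Choose an origin in $\Lambda$, and let $\gamma$ be the gauge of the convex set $\Delta_-$. The radial map $v\mapsto v/(1-\gamma(v))$ is a homeomorphism from the pair $(\Delta_-,\Lambda)$ to the pair $(\R^\rho\times\R^j,\R^\rho\times\{0\})$. It sends $Y$ to the union of the two open sets
\[
U\times\R^j\qquad\text{and}\qquad\R^\rho\times(\R^j\setminus\{0\}),
\]
whose intersection is $U\times(\R^j\setminus\{0\})$. Such a union is homotopy equivalent to the double mapping cylinder of the two inclusions~\cite[Proposition 4G.2]{Ha}, hence to that of the projections $U\leftarrow U\times S^{j-1}\to S^{j-1}$. The latter is the join $S^{j-1}*U$.
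\end{proof}

\subsection{A rule of signs}

\begin{cor}\label{C:signs}
Let $f$ have codimension $k$.
\begin{enumerate}
\item We have $\tilde H_i(\{f<0\})=0$ unless $q-k-1\leq i\leq q-2$.
\item If $f$ has at least three negative chambers, then $\Lambda=\Delta_-$, and in particular $q\leq k$.
\item If $V_{>0}(f)$ is smooth and non-empty, then $\tilde H_i(V_{>0}(f))=0$ unless $p-k-1\leq i\leq p-2$ or $q-k-1\leq i\leq q-2$.
\end{enumerate}
\end{cor}

\begin{proof}
The reduced homology of an open subset of $\R^\rho$ is concentrated in degrees $-1,\ldots,\rho-1$. After $q-1-\rho$ suspensions these degrees become $q-2-\rho,\ldots,q-2$. As $\rho\leq k-1$, this proves the first item. A space $\Sigma^jU$ with $j\geq1$ has at most two components. So three negative chambers force $\Lambda\neq\emptyset$ and $\rho=q-1$, which proves the second item. The third follows from~\eqref{E:MV} and from the first item applied to $f$ and $-f$.
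\end{proof}

\subsection{Realizing a given domain}

We now show that Theorem~\ref{T:susp} is the only restriction, up to suspension. By a compact smooth domain of $\R^r$ we mean a non-empty compact smooth submanifold with boundary, of dimension $r$.

\begin{theo}\label{T:univ}
Let $k\geq2$, and let $M$ be a compact smooth domain of $\R^{k-1}$. There is a polynomial $f$ of codimension $k$ such that $V_{>0}(f)$ is smooth and $\{f<0\}$ is homotopy equivalent to $\Sigma^{q-k}M$.
\end{theo}

\begin{proof}
Choose an open simplex $T\subset\R^{k-1}$ which contains $M$, with barycentric coordinates $\beta_1,\ldots,\beta_k$. Choose a compact neighbourhood $M'\subset T$ of $M$, and a smooth function $R$ on $\R^{k-1}$ such that $M=\{R\geq0\}$ and $0$ is a regular value. If a smooth function $\Theta$ on $T$ is close enough to $R$, uniformly on $T$ and in the $C^1$ sense on $M'$, then $\{\Theta>0\}$ is diffeomorphic to the interior of $M$.

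We first build such a function out of $\theta(t)=t\log t$. Approximate $R$ in $C^1(\overline T)$ by a polynomial of degree at most $m$, with $m\geq2$. This polynomial is a linear combination of powers $\lambda^m$ of affine functions. For each of them,
\[
\tau^{-m}\sum_{i=0}^m(-1)^{m-i}\binom mi\,\theta(1+i\tau\lambda)\longrightarrow\theta^{(m)}(1)\,\lambda^m
\]
in $C^1(\overline T)$ as $\tau\to0$, and $\theta^{(m)}(1)\neq0$. Since $m\geq2$, the same combination of the affine functions $1+i\tau\lambda$ is zero. Fix a small $\tau$, and add a small positive multiple of $\theta(1)-\sum_i\theta(\beta_i)$. Finally, split every term into three equal terms. We obtain a function
\[
\Theta=\sum_{a\in I}c_a\,\theta(\ell_a),\qquad c_a\neq0,\qquad\sum_{a\in I}c_a\ell_a=0,
\]
which is as close to $R$ as we wish. The affine functions $\ell_a$ are positive on $T$, and those with $c_a<0$ include $\beta_1,\ldots,\beta_k$.

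Let $\hat\ell_a$ be the linear form on $\R^k$ such that $\hat\ell_a(1,y)=\ell_a(y)$. The vectors $(c_a\hat\ell_a(\zeta))_{a\in I}$, for $\zeta\in\R^k$, form a subspace of dimension $k$ which is orthogonal to $(1,\ldots,1)$. Write it as the kernel of a matrix $\mA$ with independent rows and with first row $(1,\ldots,1)$. The columns of $\mA$ are pairwise distinct, because every non-zero vector of the kernel has at least three non-zero entries. They therefore define a set $\A$ of codimension $k$ indexed by $I$. Put $f=\sum_{a} c_ax^a$.

Let $\sigma=\sum_{c_a<0}|c_a|\hat\ell_a$. The Gale space of $f$ consists of the vectors $(|c_a|\hat\ell_a(\zeta))_a$ with $\sigma(\zeta)=1$. Since the $\beta_i$ occur among the negative terms, $\pi$ is injective on $\G$. For the same reason, $\Lambda$ is parametrized by $T$ through $\zeta=(1,y)/\sigma(1,y)$. At such a point all entries are positive, so
\[
\varphi=\sum_ac_a\,\theta\!\left(\frac{\ell_a(y)}{\sigma(1,y)}\right)=\frac{\Theta(y)}{\sigma(1,y)},
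\]
where we used $\sum c_a\ell_a=0$.

Replacing $f_-$ by $e^{-s}f_-$ replaces $g$ by $g-s$ and $\varphi$ by $\varphi-s$. By Sard's theorem we can take for $s$ an arbitrarily small regular value of $g$. The hypersurface is then smooth, and $U\cong\{y\in T\mid\Theta(y)>s\,\sigma(1,y)\}$ is diffeomorphic to the interior of $M$. We conclude by Theorem~\ref{T:susp}, with $\rho=k-1$.
\end{proof}

\begin{cor}\label{C:torsion}
There is a smooth hypersurface $V_{>0}(f)$, with $f$ of codimension $k$, whose homology has torsion if and only if $k\geq5$.
\end{cor}

\begin{proof}
Let $U$ be open in $\R^\rho$ with $\rho\leq3$. By Alexander duality, its homology groups of positive degree are zero or are reduced \v Cech cohomology groups of degree $0$ or $1$ of a compact set. Such groups have no torsion. The case $k\leq4$ thus follows from Theorem~\ref{T:susp} and~\eqref{E:MV}. For $k\geq5$, apply Theorem~\ref{T:univ} to a tubular neighbourhood of a real projective plane embedded in $\R^{k-1}$, and use~\eqref{E:MV} again.
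\end{proof}

\section{Bounds for the number of deep chambers}\label{S:deep}

\subsection{Covering a simplex}

\begin{lem}\label{L:net}
Let $m\geq1$ and $0<\delta\leq1$. Let $S$ be a finite set of positive probability vectors of length $m$. There is a set $W$ of at most $m(14/\sqrt\delta)^{m-1}$ positive probability vectors such that every $v\in S$ satisfies $D(w\|v)<\delta$ for some $w\in W$.
\end{lem}

\begin{proof}
The case $m=1$ is trivial, so assume $m\geq2$. Since $S$ is finite and the inequality is strict, it is enough to find $W$ in the closed simplex.

Put $\eta=\sqrt{\delta/(8m)}$. For $v\in S$, set
\[
\nu_j=\lfloor\sqrt{v_j}/\eta\rfloor,\qquad y_j=\eta^2\nu_j^2,\qquad\sigma=\sum_jy_j,\qquad w=y/\sigma.
\]
We have $\sigma>0$, because $\sqrt{v_j}\geq1/\sqrt m>\eta$ for some $j$. Let $\kappa=\sum_jw_j^2/v_j$. From $0\leq v_j-y_j\leq2\eta\sqrt{v_j}$ we get
\[
1-\frac1\kappa\leq\sigma^2\kappa-2\sigma+1=\sum_j\frac{(y_j-v_j)^2}{v_j}\leq4m\eta^2=\frac\delta2 .
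\]
By concavity of the logarithm,
\[
D(w\|v)\leq\log\kappa\leq-\log(1-\delta/2)<\delta.
\]

The vector $w$ depends only on $\nu$, so it remains to count the possible vectors $\nu$. With $\mathbf 1=(1,\ldots,1)$, they satisfy $\eta\|\nu\|_2\leq1<\eta\|\nu+\mathbf 1\|_2$. Hence no two of them differ by a non-zero multiple of $\mathbf 1$, and $\nu$ is determined by $\nu'=\nu-(\min_j\nu_j)\mathbf 1$. The vector $\nu'$ has non-negative integer entries, one of which is zero. Their sum is at most
\[
\frac{\sqrt{m-1}}{\eta}=\sqrt{\frac{8m(m-1)}{\delta}}\leq\frac{4(m-1)}{\sqrt\delta}=:L .
\]
The number of such vectors is at most
\[
m\binom{\lfloor L\rfloor+m-1}{m-1}\leq m\left(e\Bigl(1+\frac4{\sqrt\delta}\Bigr)\right)^{m-1}\leq m\left(\frac{14}{\sqrt\delta}\right)^{m-1}.\qedhere
\]
\end{proof}

\subsection{A rule of signs along segments}

Number the elements of $\A_-$ from $1$ to $q$. To a positive probability vector $w=(w_1,\ldots,w_{q-1})$ we associate the open segment
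\[
I_w=\{v(t)\mid0<t<1\}\subset\Delta_-,\qquad v(t)=\bigl(tw_1,(1-t)w_1,w_2,\ldots,w_{q-1}\bigr).
\]

\begin{lem}\label{L:segment}
Assume that $q=k\geq2$ and $\Lambda=\Delta_-$. Then every segment $I_w$ meets at most four connected components of $Y$.
\end{lem}

\begin{proof}
The affine spaces $\G$ and $\pi(\G)$ both have dimension $k-1$, so $\pi$ is injective on $\G$. Let $(u(t),v(t))$ be the point of $\G$ above $v(t)$. Each $u_a(t)$ is an affine function of $t$, whose slope we call $b_a$. Write $\varphi(t)$ for $\varphi(v(t))$. This value is finite exactly when all $u_a(t)$ are non-negative, and it is then equal to $E_+(u(t))-E_-(v(t))$.

Assume that $I_w$ meets five components. Then there are $t_1<t_2<t_3<t_4$ such that $\varphi(t_i)\leq0$, and such that $\varphi$ takes a positive value between any two consecutive $t_i$. Each $u_a$ is non-negative at $t_1$ and $t_4$, so it is positive or identically zero on $J=\,]t_1,t_4[$. Thus $\varphi$ is finite and continuous on $[t_1,t_4]$ and smooth on $J$, with
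\[
\varphi''(t)=\sum_{b_a\neq0}\frac{b_a^2}{u_a(t)}-\frac{w_1}{t(1-t)}.
\]
By the mean value theorem, $\varphi'$ takes the signs $+,-,+,-,+,-$ at increasing points of $J$. Hence $\varphi''$ takes the signs $-,+,-,+,-$ at increasing points, and so does $\chi(t)=t^2(1-t)^2\varphi''(t)$. Four more applications of the mean value theorem give a point of $J$ where $\chi^{(4)}<0$.

On the other hand, let $\tau_a$ be the zero of $u_a$ when $b_a\neq0$. Euclidean division gives
\[
\chi(t)=P(t)+\sum_{b_a\neq0}\frac{b_a^2\,\tau_a^2(1-\tau_a)^2}{u_a(t)},
\]
where $P$ is a polynomial of degree at most $3$. Therefore
\[
\chi^{(4)}(t)=24\sum_{b_a\neq0}\frac{b_a^6\,\tau_a^2(1-\tau_a)^2}{u_a(t)^5}\geq0
\]
on $J$, a contradiction.
\end{proof}

\subsection{Upper bounds}

\begin{theo}\label{T:upper}
Let $0<\delta\leq1$, and let $f$ have codimension $k$ and $q$ negative terms. The number $N$ of its $\delta$-deep negative chambers satisfies
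\begin{equation}\label{E:q}
N\leq q\left(\frac{14}{\sqrt\delta}\right)^{q-1}.
\end{equation}
If $k\geq2$, it also satisfies
\begin{equation}\label{E:k}
N\leq4(k-1)\left(\frac{14}{\sqrt\delta}\right)^{k-2},
\end{equation}
so that $f$ has at most $8(k-1)(14/\sqrt\delta)^{k-2}$ chambers which are $\delta$-deep.
\end{theo}

\begin{proof}
It is enough to bound the size $N$ of any finite family of $\delta$-deep negative chambers. Choose a point $z_i$ in the $i$-th chamber with $g(z_i)>\delta$, and put $v^i=\mu_-(z_i)$. By Proposition~\ref{P:dual}, the points $v^i$ lie in pairwise distinct components $Y_i$ of $Y$, and
\begin{equation}\label{E:ball}
w\in\Delta_-\ \text{ and }\ D(w\|v^i)<\delta\quad\Longrightarrow\quad w\in Y_i .
\end{equation}
Apply Lemma~\ref{L:net} to $\{v^1,\ldots,v^N\}$. Each $Y_i$ contains a point of $W$, which proves~\eqref{E:q}.

Now let $k\geq2$. If $q\leq k-1$, then~\eqref{E:k} follows from~\eqref{E:q}. It is also clear if $N\leq2$. By Corollary~\ref{C:signs}, the only remaining case is $q=k$ and $\Lambda=\Delta_-$.

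In this case, merge the first two coordinates by setting
\[
\bar v^i=(v^i_1+v^i_2,v^i_3,\ldots,v^i_k).
\]
Lemma~\ref{L:net}, applied to the $\bar v^i$ with $m=k-1$, gives a set $W$ with at most $(k-1)(14/\sqrt\delta)^{k-2}$ elements. Fix $i$, and choose $w\in W$ such that $D(w\|\bar v^i)<\delta$. Consider the point $v(t)\in I_w$ with $t=v^i_1/(v^i_1+v^i_2)$. The quotients of its first two coordinates by those of $v^i$ are both equal to $w_1/\bar v^i_1$. Hence
\[
D(v(t)\|v^i)=D(w\|\bar v^i)<\delta,
\]
and $v(t)\in Y_i$ by~\eqref{E:ball}. So every $Y_i$ meets one of the segments $I_w$ with $w\in W$. Lemma~\ref{L:segment} yields $N\leq4|W|$, which is~\eqref{E:k}. The last assertion follows by applying~\eqref{E:k} to $f$ and to $-f$.
\end{proof}

\subsection{Polynomials with many deep chambers}

The next result shows that the exponents in~\eqref{E:q} and in~\eqref{E:k} are both optimal.

\begin{theo}\label{T:lower}
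Let $k\geq3$ and $0<\delta<1/36$. There is a polynomial of codimension $k$, with $q=k-1$ negative terms, which has at least $(6\sqrt\delta)^{-(k-2)}$ negative chambers that are $\delta$-deep.
\end{theo}

\begin{proof}
Let $O$ be the part of the open unit ball of $\R^{q-1}$ where all coordinates are positive. Take a maximal family $y^1,\ldots,y^N\in O$ with mutual distances at least $3\sqrt\delta$. The balls of radius $3\sqrt\delta$ around these points cover $O$. Comparing volumes gives $N\geq(6\sqrt\delta)^{-(q-1)}>1$. Set
\[
w^i=\bigl((y^i_1)^2,\ldots,(y^i_{q-1})^2,\,1-\|y^i\|_2^2\bigr).
\]
The vectors $(\sqrt{w^i_j})_j$ are at mutual distances larger than $2\sqrt{2\delta}$. This remains true after a small perturbation of the probability vectors $w^i$, so we may assume that the $q$ quotients $w^1_j/w^2_j$ are pairwise distinct and different from $1$. By~\eqref{E:Hell}, the open subsets
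\[
B_i=\{v\mid D(v\|w^i)<2\delta\}
\]
of the open simplex are pairwise disjoint.

We take as space of logarithmic coordinates the hyperplane $\sum_i\lambda_i=1$ of $\R^N$, which has dimension $d=N-1$. For a large real number $K$, define
\[
f_+(\lambda)=e^{-2\delta}+\sum_{i=1}^Ne^{-K\lambda_i},\qquad
f_-(\lambda)=\sum_{j=1}^q\prod_{i=1}^N(w^i_j)^{\lambda_i}.
\]
The $1+N+q$ exponent vectors are pairwise distinct and span an affine space of dimension $d$. So $f=f_+-f_-$ has codimension $q+1=k$.

Let $v=\mu_-(\lambda)$. For each $j$ we have $\log f_-(\lambda)=\sum_i\lambda_i\log(w^i_j/v_j)$. Averaging over $j$ with the weights $v_j$ gives
\begin{equation}\label{E:mean}
\log f_-(\lambda)=-\sum_{i=1}^N\lambda_i\,D(v\|w^i).
\end{equation}
Put $b=\max_{i,j}\log(1/w^i_j)$, so that $0\leq D(v\|w^i)\leq b$, and take $K\geq Nb$. If $\min_i\lambda_i=-r\leq0$, then~\eqref{E:mean} gives
\[
f_-(\lambda)\leq e^{Nbr}\leq e^{Kr}<f_+(\lambda).
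\]
Hence all $\lambda_i$ are positive on $X$. Moreover $\log f_->-2\delta$ on $X$. By~\eqref{E:mean} again, $\mu_-(X)$ is contained in the disjoint union of the $B_i$.

At the $i$-th vertex of the simplex $\{\lambda\geq0\}$ we have $f_-=1$ and $\mu_-=w^i$. We can therefore choose a point $\lambda^i$ with positive coordinates, independent of $K$, such that $\mu_-(\lambda^i)\in B_i$ and $\log f_-(\lambda^i)>-\delta/2$. For $K$ large enough we have $\log f_+(\lambda^i)<-3\delta/2$, and so $g(\lambda^i)>\delta$, for all $i$. The points $\lambda^i$ belong to distinct chambers, because $\mu_-$ sends each negative chamber into a single $B_i$.
\end{proof}

\section{Bounds for the number of connected components}\label{S:components}

For a face $F$ of $\conv(\A)$, let $f_\pm^F$ be the sum of the terms of $f_\pm$ whose exponent lies in $F$. The depth of a chamber is a critical value, possibly at infinity.

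\begin{lem}\label{L:critical}
If a negative chamber has finite depth $s$, then $f_+^F-e^{-s}f_-^F$ has a singular positive zero for some face $F$.
\end{lem}

\begin{proof}
Let $C$ be the chamber. The function $\tilde g$ equal to $g$ on $C$ and to $0$ elsewhere is continuous, and its supremum is $s>0$. For $\varepsilon>0$, the function $\tilde g(z)-\varepsilon\sqrt{1+\|z\|_2^2}$ reaches its maximum at some point $z_\varepsilon$, and $\tilde g(z_\varepsilon)\to s$ as $\varepsilon\to0$. For small $\varepsilon$ we thus have $z_\varepsilon\in C$ and
\[
\|\alpha(\mu_-(z_\varepsilon))-\alpha(\mu_+(z_\varepsilon))\|_2=\|\nabla g(z_\varepsilon)\|_2\leq\varepsilon .
\]
The vectors $(e^{\langle a,z_\varepsilon\rangle}/f_+(z_\varepsilon))_{a\in\A}$ are bounded, since $f_-\leq e^sf_+$ on $C$. Let $y$ be a limit point as $\varepsilon\to0$. It satisfies
\[
\sum_{a\in\A_+}c_ay_a=e^{-s}\sum_{a\in\A_-}|c_a|y_a=1,\qquad
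\sum_{a\in\A_+}c_ay_a\,a=e^{-s}\sum_{a\in\A_-}|c_a|y_a\,a .
\]
By Lemma~\ref{L:closure}, there are a face $F$, a number $r>0$ and a point $z$ such that $y_a=re^{\langle a,z\rangle}$ for $a\in F$, and $y_a=0$ otherwise. The equalities above then say that $f_+^F-e^{-s}f_-^F$ and its gradient vanish at $z$.
\end{proof}

\begin{theo}\label{T:components}
Let $f$ have codimension $k\geq2$, and let $0<\delta\leq1$. Assume that $f_+^F-e^sf_-^F$ has no singular positive zero, for every face $F$ of $\conv(\A)$ and every $s\in[-\delta,\delta]$. Then
\[
b_0(V_{>0}(f))\leq8(k-1)\left(\frac{14}{\sqrt\delta}\right)^{k-2}-1 .
\]
\end{theo}

\begin{proof}
The assumption for $s=0$ and $F=\conv(\A)$ says that $V_{>0}(f)$ is smooth. So $b_0(V_{>0}(f))+1$ is the number of chambers. By Lemma~\ref{L:critical}, applied to $f$ and to $-f$, every chamber is $\delta$-deep. The result follows from Theorem~\ref{T:upper}.
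\end{proof}

\begin{rem}
We have not counted crossings of the discriminant, and such a count needs care at proper faces. Let $P(x_3)=\prod_{j=1}^{2N}(x_3-j)$, and consider
\[
f_t=(x_1-1)^2-t+x_2P(x_3),\qquad|t|\leq1/2.
\]
Along this path the only singularity of a truncation is the double root of $(x_1-1)^2-t$ at $t=0$. The projection to the $(x_1,x_3)$-plane sends $\{f_t<0\}$ onto $\{(x_1-1)^2<t\}\cup\{P<0\}$, and it sends $\{f_t>0\}$ onto $\{(x_1-1)^2>t\}\cup\{P>0\}$. In both cases the fibers are intervals. Hence $V_{>0}(f_t)$ has $N$ components for $t<0$ and a single one for $t>0$. So one generic crossing can change $b_0$ by more than one, contrary to the estimate in \cite[Section 2.3]{BHT}. No result of the present paper depends on that estimate.
\end{rem}

\appendix

\section{Two auxiliary lemmas}

\begin{lem}\label{L:fibers}
Let $B$ be a manifold and $H$ a finite-dimensional real affine space. Let $Z\subset B\times H$ be an open set whose fibers over $B$ are non-empty and convex. Then the projection $Z\to B$ is a homotopy equivalence.
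\end{lem}

\begin{proof}
Since $Z$ is open, the projection has a constant section near every point of $B$. By convexity, a partition of unity glues these into a global section. The linear homotopy in each fiber retracts $Z$ onto the image of this section.
\end{proof}

\begin{lem}\label{L:closure}
Let $(\ell_m)$ be a sequence of affine functions on $\R^n$ such that $(e^{\ell_m(a)})_{a\in\A}$ converges to a non-zero vector $y$. There are a face $F$ of $\conv(\A)$ and an affine function $\ell$ such that $y_a=e^{\ell(a)}$ for $a\in\A\cap F$, and $y_a=0$ for $a\in\A\setminus F$.
\end{lem}

\begin{proof}
Let $S=\{a\in\A\mid y_a>0\}$. The functions $\ell_m$ converge on $S$, hence on its affine span $H$, and the limit is the restriction of an affine function $\ell$. If $S=\A$, we are done. Otherwise $\ell_m\to-\infty$ on $\conv(\A\setminus S)$, so this compact convex set does not meet $H$. There is therefore an affine function which vanishes on $H$ and is positive on $\A\setminus S$. It defines a face $F$ with $\A\cap F=S$.
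\end{proof}

\end{document}
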